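\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{quest}{Question}

\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wid}{\operatorname{width}}
\newcommand{\End}{\operatorname{End}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The singular braid groups are linear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Singular braid, linear group, unitary representation, Artin group}
\subjclass{Primary 20F36; Secondary 20C15.}

\begin{document}
\begin{abstract}
We prove that the singular braid group on any number of strands is linear,
and that it embeds in a compact unitary group.
A faithful representation is written down explicitly from the rank one
projectors of the Lawrence--Krammer representation.
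The embedding theorem is extended to all singular Artin groups of spherical type.
It follows that the singular braid monoids are linear and that the
singular pure braid groups are residually torsion-free nilpotent.
\end{abstract}
\maketitle

\section{Introduction}
The singular braid monoid $SM_n$ was introduced by Baez~\cite{Baez} and
Birman~\cite{Birman} for the study of finite type invariants.
It is obtained from the braid group $B_n$ by adjoining singular crossings
$\tau_1,\dots,\tau_{n-1}$ with the relations
\begin{equation}\label{eq:sing}
\begin{aligned}
\sigma_i\tau_j&=\tau_j\sigma_i,\quad \tau_i\tau_j=\tau_j\tau_i
 &&\text{if } |i-j|\neq1,\\
\sigma_i\sigma_j\tau_i&=\tau_j\sigma_i\sigma_j &&\text{if } |i-j|=1 .
\end{aligned}
\end{equation}
The group with this presentation is the \emph{singular braid group} $SB_n$,
and $SM_n$ embeds in it~\cite{FKR}.
Bigelow~\cite{Bigelow} and Krammer~\cite{Krammer} proved that $B_n$ is linear,
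by showing that the Lawrence--Krammer representation $\K$, of dimension
$m=n(n-1)/2$, is faithful.
Bardakov, Chbili and Kozlovskaya~\cite{BCK} ask whether $SB_n$ is linear too,
and construct extensions of $\K$ with this question in view.
Dasbach and Gemein~\cite{DG} found a faithful representation of the monoid $SM_3$.
Paris~\cite{Paris} embedded $SM_n$ in the ring $\mathbf{Z}[B_n]$, which has
infinite rank.
As far as we know, linearity was open for every $n\ge4$, even for the monoid.

\begin{thm}\label{thm:main}
Let $n\ge2$ and $N=m+m^2+m^4$. There is a faithful representation
$$\Phi\colon SB_n\to GL(N,\mathbf{Q}(q,t,z))$$
whose restriction to $B_n$ has $\K$ as a direct summand.
For suitable unit complex values of $q,t,z$ it remains faithful and preserves
a positive definite Hermitian form. Thus $SB_n$ embeds in $U(N)$.
\end{thm}

The group $SB_n$ is a semidirect product of $B_n$ with a right-angled Artin
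group~\cite{Paris,GP}. The latter has one generator for each \emph{half twist},
that is, for each conjugate of $\sigma_1$.
The usual representations of right-angled groups have a dimension that grows with
the number of generators. Here infinitely many generators must act on one finite
dimensional space, compatibly with $B_n$.

We obtain such a space from Song's proof~\cite{Song} that $\K$ is unitary.
He builds the invariant form from rank one matrices, which he calls
\emph{biforks}, and computes their multiplication table.
Each half twist $\alpha$ determines a bifork, and a multiple $P_\alpha$ of it
is a projector. For suitable parameters the form is definite, as
Budney~\cite{Budney} observed, and then $\tr(P_\alpha P_\beta)$ is the squared
cosine of the angle between two lines.
We need the following information about the products of all these projectors.
It is an analogue of the Key Lemma of~\cite{Bigelow} on forks and noodles,
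although the proof is different.

\begin{prop}\label{prop:angle}
Let $q,t$ be algebraically independent complex numbers at which $\K$ preserves
a positive definite Hermitian form, and let $\alpha\neq\beta$ be half twists.
If $\alpha$ and $\beta$ commute, then $\tr(P_\alpha P_\beta)=0$.
Otherwise $0<\tr(P_\alpha P_\beta)<1$.
\end{prop}

The generator belonging to $\alpha$ will act with eigenvalues $z^{\pm1}$ on the
plane spanned by $P_\alpha$ and $P_\alpha\otimes P_\alpha$, and trivially on the
orthogonal complement. By Proposition~\ref{prop:angle}, a certain matrix entry
of any reduced word is a Laurent polynomial in $z$ whose leading coefficient is a
sum of positive numbers. So unitarity is what prevents cancellation.

Arguments with the leading coefficient in a new variable are classical for
amalgams~\cite{Shalen}, and linearity of graph products over finite graphs is
treated in~\cite{BN}. Agol~\cite{Agol} embedded finitely generated right-angled
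groups in compact Lie groups by varying the form in the Tits representation.
We use a similar perturbation of a form in Section~\ref{sec:artin}, together
with results of Marin~\cite{Marin1,Marin2}, to treat the singular Artin groups.

\begin{thm}\label{thm:artin}
Every singular Artin group of spherical type embeds in a compact unitary group.
\end{thm}

The \emph{singular pure braid group} $SP_n$ is the kernel of the homomorphism
$SB_n\to S_n$ sending both $\sigma_i$ and $\tau_i$ to $(i\ i+1)$.
In Section~\ref{sec:nil} we expand $\Phi$ in a power series and obtain the following.

\begin{coro}\label{coro:nil}
The group $SP_n$ is residually torsion-free nilpotent, and hence bi-orderable.
\end{coro}

We have not tried to minimize $N$, and our method does not answer the following
question about the extensions in~\cite{BCK}.

\begin{quest}
Is the $m$-dimensional extension of $\K$ given by
$\tau_i\mapsto u\K(\sigma_i)+vI$ faithful on $SB_n$ for generic $u$ and $v$?
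\end{quest}

\section{Proofs of main results}\label{sec:proofs}
We use the conventions of~\cite{Song}. The matrices $\K(\beta)$ have entries in
$\Lambda=\mathbf{Z}[q^{\pm1},t^{\pm1}]$ and act on the standard row vectors
$X_{i,j}$, $1\le i<j\le n$, by
\begin{equation}\label{eq:lk}
X_{i,j}\K(\sigma_k)=
\begin{cases}
X_{i-1,j} & k=i-1,\\
X_{i,j-1} & i<k=j-1,\\
-tq^2X_{i,j} & k=i=j-1,\\
qX_{i+1,j}+(1-q)X_{i,j}+tq(1-q)X_{i,i+1} & k=i<j-1,\\
qX_{i,j+1}+(1-q)X_{i,j}-q(1-q)X_{j,j+1} & k=j,\\
X_{i,j} & \text{otherwise.}
\end{cases}
\end{equation}
For a non-zero matrix $M$ over $\Lambda$, let $\deg^-M$ and $\deg^+M$ be the least
and the greatest exponent of $t$ in its entries, and put
$\wid M=\deg^+M-\deg^-M$.

We recall some Garside theory~\cite{EM}. Write $x\preceq y$ if $x^{-1}y$ is a
positive braid, the identity included. This is a lattice order on $B_n$, invariant
under left multiplication. With $\Delta$ the Garside element, $\inf x$ is the
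greatest $k$ with $\Delta^k\preceq x$, and $\sup x$ is the least $k$ with
$x\preceq\Delta^k$. A positive braid $g$ has a unique \emph{normal form}
$x_1\cdots x_r$, in which the $x_j$ are non-trivial permutation braids and every
generator that is a prefix of $x_{j+1}$ is a suffix of $x_j$. Then $\sup g=r$.

The following results are used without proof.
\begin{enumerate}
\item[(K1)] The representation $\K$ is faithful~\cite{Bigelow,Krammer}.
\item[(K2)] We have $\deg^-\K(x)=\inf x$ and $\deg^+\K(x)=\sup x$ for all
$x\in B_n$ \cite[Lemma~3.2 and Theorem~6.1]{Krammer}.
\item[(K3)] Put $\lambda=-tq^2$. The polynomial $(x-1)(x+q)(x-\lambda)$ annihilates
$\K(\sigma_i)$, and $\lambda$ is a simple eigenvalue
\cite[Proposition~1 and its proof]{Song}.
\item[(K4)] There is a matrix $J$ over $\Lambda$ with $\K(x)J\K(x)^*=J$ for all $x$,
where $*$ transposes and inverts $q$ and $t$. At $q=1$ it equals $(t-t^{-1})I$
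\cite[Theorem~1 and Lemma~1]{Song}.
\end{enumerate}
Krammer's generating matrices differ from~(\ref{eq:lk}) by transposition, the sign
of $t$, and a change of basis not involving $t$. This does not affect (K2), since
reversing a braid word preserves $\inf$ and $\sup$.

\begin{lem}\label{lem:def}
There are algebraically independent unit complex numbers $q,t$ at which $\K$
preserves a positive definite Hermitian form.
\end{lem}
\begin{proof}
For $|q|=|t|=1$ the matrix $J'=(J-J^*)/(2\sqrt{-1})$ is Hermitian, and
$\K(x)J'\K(x)^*=J'$ by (K4). At $(q,t)=(1,\sqrt{-1})$ it equals $2I$.
It is therefore positive definite near this point, and algebraically independent
pairs are dense in the torus.
\end{proof}

Let $\mathcal{X}\subset B_n$ be the set of half twists. For $\alpha\in\mathcal{X}$ put
\begin{gather*}
E_\alpha=-\K(\alpha)+q\K(\alpha^{-1})+(1-q)I,\\
\delta=(q-t^{-1})(q^{-1}+qt),\qquad P_\alpha=\delta^{-1}E_\alpha .
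\end{gather*}
The function $-x+qx^{-1}+1-q$ vanishes at $1$ and $-q$, and takes the value $\delta$
at $\lambda$. By (K3), $P_\alpha$ is the spectral projector of $\K(\alpha)$ for
$\lambda$, and it has rank one. Clearly
$P_{g\alpha g^{-1}}=\K(g)P_\alpha\K(g)^{-1}$.
We abbreviate $E_{\sigma_i}$ to $E_i$. This is a standard bifork of~\cite{Song},
and its rows are multiples of the eigenvector $X_{i,i+1}$.

For $k\in\mathbf{Z}$ define $a_k,b_k\in\mathbf{Z}[q^{\pm1}]$ by
$x^k\equiv a_kx+b_k$ modulo $(x-1)(x+q)$. Then
\begin{equation}\label{eq:power}
\K(\alpha)^k=\lambda^kP_\alpha+(a_k\K(\alpha)+b_kI)(I-P_\alpha).
\end{equation}
Note that $a_k$ and $b_k$ do not involve $t$.

The next lemma concerns the least positive braid conjugating a half twist to a
generator. Such braids are studied in~\cite{Cumplido}, and the idea of (a) appears
in the proof of~\cite[Lemma~3.6]{GP}.

\begin{lem}\label{lem:min}
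Let $\alpha\in\mathcal{X}$. The set $C$ of positive braids $x$ such that
$x^{-1}\alpha x$ is one of the generators has a least element $g$.
Write $g^{-1}\alpha g=\sigma_i$. Then the following hold.
\begin{enumerate}
\item[(a)] If $\sigma_j$ commutes with $\alpha$, then $g^{-1}\sigma_jg$ is a generator.
\item[(b)] $\inf(g\sigma_i^{-k})\le-k$ for all $k\ge1$.
\item[(c)] $\sup(g\sigma_i^{k})\ge\sup g+k-1$ for all $k\ge1$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\Delta^2$ is central, $C$ is not empty. A positive braid of exponent sum one
is a generator, so a positive braid $x$ lies in $C$ if and only if
$x\preceq\alpha x$. For $x,y\in C$ we have
$x\wedge y\preceq\alpha x\wedge\alpha y=\alpha(x\wedge y)$.
Thus $C$ is closed under meets, and a shortest element $g$ of $C$ is the least one.

(a) The braid $\sigma_jg$ lies in $C$. Hence $g\preceq\sigma_jg$, and
$g^{-1}\sigma_jg$ is positive of exponent sum one.

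(b) Otherwise $g\sigma_i^{-k}\Delta^{k-1}$ is positive. It then lies in $C$, because
conjugation by $\Delta$ permutes the generators. As $g$ is least, we get
$\sigma_i^k\preceq\Delta^{k-1}$, whereas $\sup\sigma_i^k=k$.

(c) This is clear for $g=1$. Otherwise let $x_1\cdots x_r$ be the normal form of $g$.
The generator $\sigma_i$ is not a suffix of $x_r$, since $g\sigma_i^{-1}\notin C$.
So $x_r\sigma_i$ is a permutation braid.
Suppose that some $\sigma_j$ is a prefix of $x_r\sigma_i$ but not of $x_r$.
The exchange condition in $S_n$ gives $\sigma_jx_r=x_r\sigma_i$, and then
$x_1\cdots x_{r-1}\in C$, a contradiction. Therefore
$$x_1\cdots x_{r-1}\,(x_r\sigma_i)\,\sigma_i\cdots\sigma_i$$
is the normal form of $g\sigma_i^k$. It has $r+k-1$ factors.
\end{proof}

\begin{lem}\label{lem:finite}
For each $d$, only finitely many half twists $\alpha$ satisfy $\wid E_\alpha\le d$.
\end{lem}
\begin{proof}
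Take $g$ and $i$ as in Lemma~\ref{lem:min}. Then $\K(g)E_i=yX_{i,i+1}$ for a
non-zero column vector $y$ over $\Lambda$. By~(\ref{eq:power}),
$$\delta\,\K(g\sigma_i^k)=\lambda^k\,yX_{i,i+1}
+\K(g)(a_k\K(\sigma_i)+b_kI)(\delta I-E_i).$$
The exponents of $t$ in the last summand are bounded independently of
$k\in\mathbf{Z}$. Also $\deg^\pm\delta=\pm1$. For large positive $k$, (K2) and
Lemma~\ref{lem:min} therefore give
\begin{align*}
\deg^+y&=1+\sup(g\sigma_i^k)-k\ \ge\ \sup g,\\
\deg^-y&=-1+\inf(g\sigma_i^{-k})+k\ \le\ -1 .
\end{align*}
Now $E_\alpha$ is the product of the column $y$ and the row
$X_{i,i+1}\K(g)^{-1}$. Widths add in such a product, because $\Lambda$ is a domain.
Hence $\wid E_\alpha\ge\wid y>\sup g$.
There are finitely many positive braids $g$ with $\sup g<d$, and
$\alpha=g\sigma_ig^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:angle}]
The chosen values of $q,t$ embed $\mathbf{Q}(q,t)$ in $\mathbf{C}$, so a matrix
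identity holds at these values if and only if it holds over $\mathbf{Q}(q,t)$.

Suppose that $\alpha$ and $\beta$ commute. After a conjugation $\beta$ is a
generator. By Lemma~\ref{lem:min}(a), after another conjugation
$\alpha=\sigma_i$ and $\beta=\sigma_j$, and necessarily $|i-j|\ge2$.
By~(\ref{eq:lk}), $\K(\sigma_j)$ fixes $X_{i,i+1}$. Thus $X_{i,i+1}E_j=0$, and
$P_\alpha P_\beta=0$.

In general $P_\alpha$ and $P_\beta$ are spectral projectors of unitary operators,
so they are orthogonal projectors onto lines. Hence
$0\le\tr(P_\alpha P_\beta)\le1$. The value $1$ occurs only if $P_\alpha=P_\beta$,
and the value $0$ only if $P_\alpha P_\beta=P_\beta P_\alpha=0$.
We show that $\alpha$ and $\beta$ commute in both cases.

Put $\beta_k=\alpha^k\beta\alpha^{-k}$. In the first case $E_{\beta_k}=E_\beta$.
In the second case~(\ref{eq:power}) gives
$$E_{\beta_k}=(a_k\K(\alpha)+b_kI)\,E_\beta\,(a_{-k}\K(\alpha)+b_{-k}I).$$
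Either way $\wid E_{\beta_k}$ is bounded. By Lemma~\ref{lem:finite} two of the
$\beta_k$ coincide, so $\alpha^k$ commutes with $\beta$ for some $k\ge1$.
Since $1$, $(-q)^k$ and $\lambda^k$ are distinct, $\K(\alpha)$ is a polynomial in
$\K(\alpha)^k$. It therefore commutes with $\K(\beta)$, and (K1) completes the proof.
\end{proof}

We now pass to singular braids. Let $G$ be a group and $X\subset G$ a subset
invariant under conjugation. Define
$$\G(X)=\langle\,\xi_\alpha,\ \alpha\in X\mid
\xi_\alpha\xi_\beta=\xi_\beta\xi_\alpha\text{ whenever }\alpha\beta=\beta\alpha\,\rangle,$$
and form $\G(X)\rtimes G$ with $g\xi_\alpha g^{-1}=\xi_{g\alpha g^{-1}}$.
The following is the group version of the decomposition in~\cite{Paris,GP}.

\begin{lem}\label{lem:semi}
The assignment $\sigma_i\mapsto\sigma_i$, $\tau_i\mapsto\sigma_i\xi_{\sigma_i}$
defines an isomorphism $SB_n\to\G(\mathcal{X})\rtimes B_n$.
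\end{lem}
\begin{proof}
The images satisfy~(\ref{eq:sing}). By~\cite[Proposition~3.1]{GP}, the element
$\tau_\alpha=g\tau_ig^{-1}$ depends only on $\alpha=g\sigma_ig^{-1}$, and
$\tau_\alpha$ commutes with $\tau_\beta$ whenever $\alpha$ commutes with $\beta$.
In that case $\alpha,\beta,\tau_\alpha,\tau_\beta$ commute pairwise.
Hence $\xi_\alpha\mapsto\alpha^{-1}\tau_\alpha$ defines the inverse homomorphism.
\end{proof}

Call a word $\xi_{\alpha_1}^{k_1}\cdots\xi_{\alpha_l}^{k_l}$ \emph{reduced} if
$l\ge1$, all $k_j\neq0$, and whenever $\alpha_i=\alpha_j$ with $i<j$, some
$\alpha_p$ with $i<p<j$ does not commute with $\alpha_i$.
Every non-trivial element of $\G(X)$ is given by a reduced word, namely any word
with the least possible $l$.

A \emph{Euclidean model} of $(G,X)$ consists of a finite dimensional real inner
product space $H$ with an orthogonal action of $G$, unit vectors $u_\alpha\in H$
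for $\alpha\in X$, and a vector $e\in H$, such that
\begin{enumerate}
\item[(E1)] $gu_\alpha=u_{g\alpha g^{-1}}$ and $(e,u_\alpha)>0$;
\item[(E2)] $(u_\alpha,u_\beta)=0$ if $\alpha$ and $\beta$ are distinct and commute;
\item[(E3)] $0<(u_\alpha,u_\beta)<1$ if $\alpha$ and $\beta$ do not commute.
\end{enumerate}

Given a model, let $L$ be the complexification of the orthogonal sum
$H\oplus(H\otimes H)$, and extend $(\ ,\ )$ to $L$ bilinearly.
For $\varepsilon=\pm1$ put
$v_\alpha^\varepsilon=u_\alpha+\varepsilon\,u_\alpha\otimes u_\alpha$. Then
\begin{equation}\label{eq:gram}
(v_\alpha^\varepsilon,v_\beta^\eta)=(u_\alpha,u_\beta)
+\varepsilon\eta\,(u_\alpha,u_\beta)^2 .
\end{equation}
In particular $v_\alpha^{+}$ and $v_\alpha^{-}$ are orthogonal, of squared length $2$.
Define
\begin{equation}\label{eq:R}
Q_\alpha^\varepsilon x=\tfrac12(v_\alpha^\varepsilon,x)\,v_\alpha^\varepsilon,
\qquad
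R_\alpha=I+(z-1)Q_\alpha^{+}+(z^{-1}-1)Q_\alpha^{-}.
\end{equation}
By (E1) we have $gR_\alpha g^{-1}=R_{g\alpha g^{-1}}$. By (E2), $R_\alpha$ and
$R_\beta$ commute whenever $\alpha$ and $\beta$ do. So $\xi_\alpha\mapsto R_\alpha$
extends the action of $G$ on $L$ to a representation $\Psi_z$ of $\G(X)\rtimes G$.
The vectors $v_\alpha^\varepsilon$ are real. Hence, when $|z|=1$, $\Psi_z$ preserves
the Hermitian extension of the inner product.

\begin{lem}\label{lem:lead}
For every $w\neq1$ in $\G(X)$, the Laurent polynomial
$f_w(z)=(e,\Psi_z(w)e)-(e,e)$ has positive degree and positive leading coefficient.
\end{lem}
\begin{proof}
Write $w$ as a reduced word $\xi_{\alpha_1}^{k_1}\cdots\xi_{\alpha_l}^{k_l}$.
We have
$R_\alpha^k=I+\sum_\varepsilon(z^{\varepsilon k}-1)Q_\alpha^\varepsilon$.
Expanding the product, we find that $f_w$ is the sum of the terms
\begin{equation}\label{eq:term}
2^{-r}(e,u_{\alpha_{i_1}})(e,u_{\alpha_{i_r}})
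\prod_{j=1}^{r-1}\bigl(v_{\alpha_{i_j}}^{\varepsilon_j},
 v_{\alpha_{i_{j+1}}}^{\varepsilon_{j+1}}\bigr)
\prod_{j=1}^{r}\bigl(z^{\varepsilon_jk_{i_j}}-1\bigr)
\end{equation}
over all non-empty sequences $i_1<\dots<i_r$ and all signs
$\varepsilon_1,\dots,\varepsilon_r$.
A non-zero term has degree $\sum_j\max(\varepsilon_jk_{i_j},0)$.

Call a term \emph{good} if no two consecutive elements of
$\alpha_{i_1},\dots,\alpha_{i_r}$ commute, and each $\varepsilon_j$ is the sign of
$k_{i_j}$. By (E3), the number~(\ref{eq:gram}) is positive for non-commuting
$\alpha,\beta$, whatever the signs are. So a good term has degree
$\sum_j|k_{i_j}|>0$ and a positive leading coefficient. Good terms exist, since
we may take $r=1$.

Consider a non-zero term that is not good. By (E2), consecutive elements of its
sequence are either equal or non-commuting. As the word is reduced, between each
two equal consecutive elements we can insert a letter of the word that does not
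commute with them. Do this, and give every letter the sign of its exponent.
The result is a good term. Its degree is strictly larger, because we have inserted
a letter or corrected a sign.
Thus all non-zero terms of maximal degree are good, and their leading coefficients
cannot cancel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $q,t$ as in Lemma~\ref{lem:def}. Let $H$ be the real space of $m\times m$
matrices that are self-adjoint for the invariant definite form, with inner product
$(x,y)=\tr(xy)$. A braid $g$ acts orthogonally on $H$ by conjugation with $\K(g)$.
Put $u_\alpha=P_\alpha$ and $e=I$. Then $(u_\alpha,u_\alpha)=(e,u_\alpha)=1$, and by
Proposition~\ref{prop:angle} this is a Euclidean model of $(B_n,\mathcal{X})$.

Identify $SB_n$ with $\G(\mathcal{X})\rtimes B_n$ by Lemma~\ref{lem:semi}, let
$\pi$ be the projection to $B_n$, and put
$$\Phi=(\K\circ\pi)\oplus\Psi_z .$$
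The complexification of $H$ is the space of all $m\times m$ matrices with the
bilinear form $\tr(xy)$. So $\Phi$ has dimension $N$, and in the basis given by
matrix units its entries lie in $\mathbf{Q}(q,t)[z^{\pm1}]$.

Choose a unit complex number $z$ transcendental over $\mathbf{Q}(q,t)$.
Then both summands of $\Phi$ preserve positive definite Hermitian forms.
By (K1) the kernel of $\Phi$ lies in $\G(\mathcal{X})$.
For $w\neq1$ in $\G(\mathcal{X})$, the Laurent polynomial $f_w$ has coefficients in
$\mathbf{Q}(q,t)$ and is non-zero by Lemma~\ref{lem:lead}. Hence $f_w(z)\neq0$ and
$\Psi_z(w)\neq I$. Thus $\Phi$ is faithful at these values.
Since $q,t,z$ are algebraically independent, the same matrices define a faithful
representation over the field of rational functions in three variables.
\end{proof}

\begin{coro}
The monoid $SM_n$ is linear. The group $SB_n$ is residually finite and Hopfian,
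and satisfies the Tits alternative.
\end{coro}
\begin{proof}
The first statement follows from the embedding $SM_n\subset SB_n$ of~\cite{FKR}.
The others hold for all finitely generated linear groups in characteristic zero,
by the theorems of Malcev and Tits.
\end{proof}

\section{Explicit matrices}
We write out the summand $\Psi_z$ of $\Phi$. It acts on pairs $(x,y)$, where $x$ is
an $m\times m$ matrix and $y$ is an $m^2\times m^2$ matrix. With $M=\K(\sigma_i)$,
$$\Psi_z(\sigma_i)(x,y)=\bigl(MxM^{-1},\ (M\otimes M)\,y\,(M\otimes M)^{-1}\bigr),$$
and $\Psi_z(\tau_i)=\Psi_z(\sigma_i)R_{\sigma_i}$. Put $P=\delta^{-1}E_i$ and
$$a=\tr(Px),\quad b=\tr((P\otimes P)y),\quad
z_+=\frac{z+z^{-1}}2-1,\quad z_-=\frac{z-z^{-1}}2 .$$
Then~(\ref{eq:R}) becomes
$$R_{\sigma_i}(x,y)=\bigl(x+(z_+a+z_-b)P,\ \ y+(z_-a+z_+b)P\otimes P\bigr).$$

For $n=3$, in the basis $X_{1,2},X_{1,3},X_{2,3}$, the two biforks are
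$$
E_1=\begin{bmatrix}\delta&0&0\\-tq(1-q)&0&0\\q^{-1}(1-q)&0&0\end{bmatrix},
\qquad
E_2=\begin{bmatrix}0&0&q(1-q)\\0&0&-t^{-1}q^{-1}(1-q)\\0&0&\delta\end{bmatrix}.
$$
Thus $c=\tr(P_{\sigma_1}P_{\sigma_2})=(1-q)^2/\delta^2$.
Consider the commutator
$w=\xi_{\sigma_1}\xi_{\sigma_2}\xi_{\sigma_1}^{-1}\xi_{\sigma_2}^{-1}$.
The only term~(\ref{eq:term}) of maximal degree uses all four letters, with signs
$+,+,-,-$. Hence
$$f_w(z)=\tfrac1{16}(c+c^2)^2(c-c^2)\,z^4+\text{terms of lower degree}.$$
Both strict inequalities of Proposition~\ref{prop:angle} are needed for this
coefficient to be positive.

\section{Artin groups of spherical type}\label{sec:artin}
In this section we construct Euclidean models for arbitrary subgroups of a unitary
group. No analogue of Lemma~\ref{lem:finite} is required, but the dimension is
much larger.

\begin{thm}\label{thm:general}
Let $G$ be a countable subgroup of $U(d)$, and let $X$ be a finite union of
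conjugacy classes of $G$. Then $\G(X)\rtimes G$ embeds in a compact unitary group.
\end{thm}
\begin{proof}
Let $V=\mathbf{C}^d$, and let $\mu_1,\dots,\mu_k$ be all the eigenvalues of
elements of $X$. Put $Y=(\bigwedge V)^{\otimes k}$, where $\bigwedge V$ is the full
exterior algebra. For $\alpha\in X$, let $\Pi_\alpha$ be the orthogonal projector of
$Y$ onto the line
$$\textstyle\bigwedge^{\mathrm{top}}\ker(\alpha-\mu_1)\otimes\dots\otimes
\bigwedge^{\mathrm{top}}\ker(\alpha-\mu_k).$$
These projectors take the place of the biforks. If $\alpha\neq\beta$ commute, they
have a common orthonormal eigenbasis, and for some $j$ their $\mu_j$-eigenspaces are
spanned by different subsets of it. Hence $\Pi_\alpha\Pi_\beta=0$.

Regard $H=\End(Y)\otimes\End(V)\otimes\End(V)$, with tensor products over
$\mathbf{C}$, as a real vector space. The group $G$ acts on it by conjugation. Put
$$u_\alpha=\Pi_\alpha\otimes\alpha\otimes\alpha^{-1},\qquad
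(x,y)_0=d^{-2}\Re\tr(xy^*).$$
This inner product is invariant, and
$$(u_\alpha,u_\beta)_0=d^{-2}\tr(\Pi_\alpha\Pi_\beta)\,|\tr(\alpha\beta^{-1})|^2\ge0 .$$
The value is $1$ for $\alpha=\beta$ and $0$ for distinct commuting elements.
It may also vanish for non-commuting elements, and we correct this by a perturbation.

Define an invariant complex linear form $\ell$ and an invariant complex bilinear
form $\omega$ on $H$ by
\begin{align*}
\ell(p\otimes a\otimes a')&=\tr(p)\tr(aa'),\\
\omega(p\otimes a\otimes a',\,p'\otimes b\otimes b')&=\tr(p)\tr(p')\tr(aba'b').
\end{align*}
Then
$$\kappa(x,y)=\Re\bigl(d^{-1}\ell(x)\ell(y)-\tfrac12\omega(x,y)-\tfrac12\omega(y,x)\bigr)$$
is an invariant real symmetric form. Since $\ell(u_\alpha)=d$, we have
$$\kappa(u_\alpha,u_\beta)=d-\Re\tr(\alpha\beta\alpha^{-1}\beta^{-1}).$$
The commutator is unitary, so this number is non-negative, and it vanishes exactly
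when $\alpha$ and $\beta$ commute.

Choose $\epsilon>0$ so small that $(x,y)=(x,y)_0+\epsilon\kappa(x,y)$ is positive
definite, and define $e$ by $(e,x)=\Re\ell(x)$. The $u_\alpha$ are unit vectors, and
(E1) and (E2) hold. If $\alpha$ and $\beta$ do not commute, then
$(u_\alpha,u_\beta)>0$. Moreover $u_\alpha\neq u_\beta$, because
$\kappa(u_\alpha,u_\beta)\neq\kappa(u_\alpha,u_\alpha)$, and so
$(u_\alpha,u_\beta)<1$. Thus we have a Euclidean model.

By Lemma~\ref{lem:lead} and countability, some unit complex number $z$ is not a root
of any $f_w$ with $w\neq1$. Then $\Psi_z$ is unitary and injective on $\G(X)$.
Its direct sum with the projection $\G(X)\rtimes G\to G\subset U(d)$ is faithful.
\end{proof}

Let $A$ be the Artin group of a Coxeter system $(W,S)$ with matrix $(m_{su})$.
It has \emph{spherical type} if $W$ is finite.
The \emph{singular Artin group} $SA$ is obtained from $A$ by adjoining generators
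$\tau_s$, $s\in S$, with the following relations~\cite{GP}.
First, $\sigma_s\tau_s=\tau_s\sigma_s$, and $\tau_s\tau_u=\tau_u\tau_s$ if $m_{su}=2$.
Second, let $s\neq u$ with $m_{su}<\infty$, and let
$g=\cdots\sigma_u\sigma_s\sigma_u$ have length $m_{su}-1$.
The braid relation reads $g\sigma_s=\sigma_{s'}g$ with $s'\in\{s,u\}$, and we impose
$g\tau_s=\tau_{s'}g$.

The next lemma is a consequence of Marin's work~\cite{Marin1,Marin2}, where
unitarity is also discussed. We include the deduction for completeness.

\begin{lem}\label{lem:marin}
Every Artin group of spherical type embeds in some $U(d)$.
\end{lem}
\begin{proof}
Such a group embeds in a finite product of Artin groups of types $A$, $D$ and
$E$~\cite{Crisp}. So let $W$ be irreducible of one of these types.
Let $V$ have a basis $\{v_s\}$ indexed by all reflections of $W$, which $W$ permutes
by conjugation. Fix a real number $\mu$. Define a symmetric form by
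$(v_s,v_s)=\mu-1$, by $(v_s,v_u)=-1$ if $su\neq us$, and by $(v_s,v_u)=0$ otherwise.
Put
$$T_sx=s\cdot x+(v_s,x)v_s .$$
Let $b_s$ be a linear form defining the mirror of $s$. The form
$\frac{h}{\pi\sqrt{-1}}\sum_sT_s\,d\log b_s$ is integrable and $W$-equivariant.
Its monodromy is a representation $\rho_h$ of $A$, with entries entire in $h$.
We use three of its properties.
\begin{enumerate}
\item[(M1)] For generic $\mu$, $\rho_h$ is faithful over $\mathbf{C}((h))$.
Up to the character $\sigma_s\mapsto e^h$, it is equivalent to the generalized
Krammer representation of~\cite{CW,Digne}, whose two parameters become, up to sign,
Laurent monomials in $e^h$ and $e^{\mu h}$~\cite{Marin1}.
In particular its traces are power series in $h$ with real coefficients.
\item[(M2)] The $T_s$ are self-adjoint and $W$ acts orthogonally. Consequently
$\rho_{-h}$ is the dual of $\rho_h$ \cite[Section~2.2]{Marin2}.
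\item[(M3)] For each reflection $s$ there is $\gamma_s\in A$ with
$\rho_h(\gamma_s)=I+2hT_s+O(h^2)$ \cite[Section~2.1]{Marin2}.
\end{enumerate}

Take $\mu$ generic and so large that the form is positive definite.
The operator $T_s$ has the eigenvalue $\mu$ on $v_s$ and only eigenvalues $\pm1$ on
$v_s^\perp$. So the orthogonal projector onto $v_s$ is a polynomial in $T_s$.
The graph of non-commuting reflections is connected, and therefore the $T_s$ generate
the algebra $\End(V\otimes\mathbf{C})$.
By (M3), $\rho_h$ is irreducible for small $h\neq0$.

Let $h$ moreover be purely imaginary. By (M1) and (M2), the complex conjugate and the
dual of $\rho_h$ have the same character, so they are isomorphic.
Hence $\rho_h$ preserves a non-zero Hermitian form. Let $J_h$ be its matrix in a real
orthonormal basis of $V$, scaled to have operator norm one.
By (M3), invariance under $\gamma_s$ gives $J_hT_s-T_sJ_h=O(h)$.
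Every limit point of $J_h$ as $h\to0$ thus commutes with all $T_s$, and equals $\pm I$.
So $J_h$ is definite for small $h$.
Finally, by (M1), $\rho_h$ is faithful for all but countably many $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:artin}]
Let $X$ be the set of conjugates of the standard generators of $A$.
Proposition~3.1 of~\cite{GP} holds for every spherical type, so the proof of
Lemma~\ref{lem:semi} gives $SA\cong\G(X)\rtimes A$.
Now apply Lemma~\ref{lem:marin} and Theorem~\ref{thm:general}.
\end{proof}

\section{Residual nilpotence}\label{sec:nil}
At $q=1$ and $t=-1$ the matrices~(\ref{eq:lk}) are permutation matrices whose squares
are the identity. Song~\cite{Song} expands $\K$ at this point to obtain finite type
invariants. The same can be done with $\Phi$, once we check that the denominator
$\delta$ causes no pole.

\begin{proof}[Proof of Corollary~\ref{coro:nil}]
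Substitute $q=e^h$, $t=-e^{\sqrt2\,h}$ and $z=e^{\sqrt3\,h}$.
These power series are algebraically independent over $\mathbf{Q}$, so $\Phi$ becomes
a faithful representation over $\mathbf{R}((h))$. We have
$$\delta=-2(2+\sqrt2)h+O(h^2).$$
Also $E_i\equiv0$ modulo $h$, since $\K(\sigma_i)\equiv\K(\sigma_i)^{-1}$ and
$q\equiv1$. Hence $P_{\sigma_i}$ has entries in $\mathbf{R}[[h]]$.
By~(\ref{eq:R}) so does $R_{\sigma_i}$, and $R_{\sigma_i}\equiv I$ because $z\equiv1$.

Thus $\Phi$ takes values in $GL(N,\mathbf{R}[[h]])$. Modulo $h$ we have
$\Phi(\tau_i)\equiv\Phi(\sigma_i)$ and $\Phi(\sigma_i)^2\equiv I$, so the reduction
of $\Phi$ factors through $S_n$.
Let $\Gamma_k$ be the group of matrices congruent to $I$ modulo $h^k$.
Then $\Phi$ embeds $SP_n$ in $\Gamma_1$.
We have $[\Gamma_1,\Gamma_k]\subset\Gamma_{k+1}$, and each
$\Gamma_k/\Gamma_{k+1}$ is a real vector space.
So each $\Gamma_1/\Gamma_k$ is torsion-free nilpotent, and $\bigcap_k\Gamma_k=\{I\}$.
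This proves the first statement. The second follows, since residually torsion-free
nilpotent groups are bi-orderable.
\end{proof}

\end{document}
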